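\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rt}{\mathrm{root}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Quotients of elliptic K3 surfaces by torsion sections]{Elliptic K3 surfaces and their quotients by torsion sections: a proof without cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

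\begin{abstract}
Let $X$ be an elliptic K3 surface and $G$ its group of torsion sections. Garbagnati proved that the K3 surface $Y$ which resolves $X/G$ again has $G$ among its groups of sections, and that for generic $X$ both N\'eron--Severi groups are isometric to $U\oplus M_G$, where $M_G$ is the primitive closure of the lattice of exceptional curves. We give a short proof which treats all the groups at once. It needs no Weierstrass equations, no list of the possible groups or configurations of fibers, and no previous knowledge of $M_G$.
\end{abstract}

\maketitle

\section{Introduction}

The torsion sections of an elliptic fibration $\E$ on a complex K3 surface $X$ form a finite abelian group $G$, which acts on $X$ by symplectic automorphisms. The minimal resolution $Y$ of $X/G$ is a K3 surface with an induced elliptic fibration $\E/G$. Its exceptional curves span a lattice whose primitive closure in $NS(Y)$ was studied by Nikulin \cite{Nik} and is denoted by $M_G$.

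The main result of Garbagnati on these surfaces, \cite[Proposition 5.1]{G}, says that $\E/G$ has a group of sections isomorphic to $G$ and that, if $\E$ is generic,
$$NS(X)\simeq NS(Y)\simeq U\oplus M_G.$$
In the generic case the two fibrations also have the same Mordell--Weil group and the same singular fibers. The case $G=\Z/2\Z$ is due to van Geemen and Sarti \cite[Proposition 4.2]{vGS}. The later papers \cite{CG} and \cite{G26} build on the result and refer to \cite{G} for the general case, and we know of no other proof. The parts of \cite{G} on automorphisms of the base and on dihedral groups concern other constructions and are not discussed here.

The proof in \cite{G} starts from the list of the twelve possible groups. For eight of them the singular fibers are read from the equations of \cite{GS}, the components met by the sections are determined, and the quotient of each fiber is computed. Three groups are full torsion groups, and $\Z/7\Z$ is handled with the classification in \cite{Shim}. The lattice found is then matched, for each group, with Nikulin's description of $M_G$. In both steps one group is written out as a model for the others.

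Here we replace these computations by three observations. Torsion sections are disjoint, so the exceptional curves miss the zero section, and $U\oplus M_G\subset NS(Y)$ whatever the singular fibers are. By the dual isogeny, $X$ is in turn a resolved quotient of $Y$, so $U\oplus M_G\subset NS(X)$ as well. Finally, this sublattice already accounts for the torsion sections, so all other classes can be deformed away without changing the torsion group.

In {\it Section \ref{sec: background}} we state the general facts that we use, and in {\it Section \ref{sec: curves}} we recall the dual isogeny. In {\it Section \ref{sec: lattice}} we study the lattice of exceptional curves. That $M_G$ depends only on $G$ is part of Nikulin's classification. We do not quote this, but prove it for our quotients from the height formula and the inequality $\sum_{k\geq2}k^{-2}<1$. In {\it Section \ref{sec: main}} we deduce the result, Theorem \ref{thm: main}.

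Several ingredients come from earlier work. The dual isogeny is classical and appears in \cite[Proposition 3.1 and Remark 5.3]{G}, although it is not used there to embed $M_G$ in $NS(X)$. The position of the exceptional curves, and the link between divisible classes and torsion sections, are observed for the generic fibration with $G=\Z/5\Z$ in \cite[proof of Proposition 5.1 and Remark 5.2]{G}. The description of divisible classes by characters goes back to \cite{Nik} and \cite{Xiao}. Prescribing the torsion of an elliptic K3 surface through its periods is the method of \cite{Shim}. The idea that intersection theory determines how a torsion section is distributed among the fiber components is due to Miranda \cite{Mir92}; see also \cite{MS}.

\section{Background material}\label{sec: background}

We work over $\C$, and root lattices are negative definite. If $N$ is a negative definite lattice, $N^{\rt}$ is the sublattice spanned by its vectors of square $-2$.

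\subsection{Symplectic quotients.}
Let a finite abelian group $G$ act faithfully on a projective K3 surface $X$, fixing the holomorphic two form. The stabilizer of a point is a finite abelian subgroup of $SL_2(\C)$, so it is cyclic, and it is trivial outside a finite set. Hence each singular point $p$ of $X/G$ is of type $A_{d_p-1}$, where $d_p$ is the order of the stabilizer of a point over $p$. The minimal resolution $Y$ of $X/G$ is a K3 surface. Pull-back identifies the rational transcendental lattices of $Y$ and $X$, so
\begin{equation}\label{eq: rho}
\rho(X)=\rho(Y).
\end{equation}
For these general facts see \cite{Nik} or \cite[Chapter 15]{Huy}.

\begin{defi}\label{defi: M}
Let $R_p\simeq A_{d_p-1}$ be the sublattice of $NS(Y)$ spanned by the exceptional curves over $p$. We put $R=\bigoplus_pR_p$ and $M=(R\otimes\Q)\cap NS(Y)$.
\end{defi}

\subsection{Elliptic K3 surfaces.}
Let $X$ be a K3 surface with an elliptic fibration, with fiber $F$ and zero section $s$. We write $MW(X)$ for its group of sections. The classes $F$ and $s$ span a hyperbolic plane $U$, so $NS(X)=U\oplus W_X$ with $W_X$ negative definite.

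The fiber components which miss $s$ form a basis of $W_X^{\rt}$. Indeed, by Riemann--Roch a root of $W_X$ is effective up to sign, and an effective divisor orthogonal to $F$ and $s$ is a sum of such components. Thus the reducible fibers correspond to the irreducible summands of $W_X^{\rt}$.

If $C_1,\dots,C_{d-1}$ is a chain of simple roots of $A_{d-1}$, we identify $A_{d-1}^\vee/A_{d-1}$ with $\frac1d\Z/\Z$ by sending the dual vector $C_i^\vee$ to $i/d$. Up to sign, this does not depend on the chain. Let $b$ be the even function on $\R/\Z$ given by
$$b(x)=x(1-x),\qquad 0\leq x\leq 1.$$
We use three standard results.

\begin{itemize}
\item[(E1)] Projecting the class of a section to $W_X$ gives an isomorphism $MW(X)\simeq W_X/W_X^{\rt}$ (\cite[Theorem 1.3]{Shio}).
\item[(E2)] The torsion of $MW(X)$ injects into the group of smooth points of every fiber (\cite[Corollary VII.3.3]{Mir}). So distinct torsion sections are disjoint, and they meet an additive fiber in distinct components.
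\item[(E3)] Suppose that $W_X^{\rt}=\bigoplus_vA_{d_v-1}$, and let $c_v(t)\in\frac1{d_v}\Z/\Z$ be the image of a section $t$ in the discriminant group of the $v$-th summand. If $t\neq0$ is a torsion section, then
$$\sum_v d_v\,b(c_v(t))=4.$$
\end{itemize}
The last one is the height formula $0=4+2\,t\cdot s-\sum_v\mathrm{contr}_v(t)$ of \cite[Section 8]{Shio}. Here $t\cdot s=0$ by (E2), and a section which meets $C_i$ has contribution $i(d-i)/d=d\,b(i/d)$.

We also need the following well known consequence of the local Torelli theorem.

\begin{lemma}\label{lemma: deformation}
Let $N$ be a primitive sublattice of $W_X$. Then the elliptic surface $X$ has arbitrarily small deformations $Z$ with $W_Z\simeq N$.
\end{lemma}

\begin{proof}
The lattice $L=U\oplus N$ is primitive in $H^2(X,\Z)$. If $\rk L=20$, take $Z=X$. Otherwise, recall that the period map identifies the local deformation space of $X$ with an open set of the period domain (\cite[Chapter 6]{Huy}). Choose a nearby period in $L^\perp\otimes\C$ outside the countably many proper hyperplane sections $x^\perp$, $x\in H^2(X,\Z)\setminus L$. The corresponding surface $Z$ has $NS(Z)=L$. The line bundles $\mathcal{O}_X(F)$ and $\mathcal{O}_X(s)$ deform to $Z$, and so do their sections, because both have $H^1=0$. Smoothness and the absence of base points are open conditions, so the elliptic fibration and its zero section deform to $Z$.
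\end{proof}

\section{Quotients of elliptic curves and the dual isogeny}\label{sec: curves}

Let $\K=\C(\tau)$ be the function field of $\mathbb{P}^1$. We include the proof of the following classical fact.

\begin{prop}\label{prop: dual}
Let $E$ be an elliptic curve over $\K$ and $G$ a finite subgroup of $E(\K)$. There is a subgroup $G'\simeq G$ of $(E/G)(\K)$ such that $(E/G)/G'\simeq E$.
\end{prop}

\begin{proof}
Put $n=|G|$ and $G'=E[n]/G$, so that $(E/G)/G'=E/E[n]\simeq E$. The subgroup $G$ has index $n$ in $E[n]$. By elementary divisors it is generated by $kP$ and $lQ$, where $P,Q$ is a basis of $E[n]$ and $kl=n$. Hence the Weil pairing $e_n$ is trivial on $G\times G$. Since $e_n$ is perfect, it induces a surjection $G'\ra\Hom(G,\mu_n)$, which is an isomorphism because both groups have order $n$. It is Galois equivariant, and the Galois group acts trivially on $G$ and on $\mu_n\subset\C$. So $G'\simeq G$ and the points of $G'$ are rational.
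\end{proof}

\section{Torsion sections and the lattice of exceptional curves}\label{sec: lattice}

In this section $X$ is any elliptic K3 surface, $E$ is its generic fiber and $G$ is any finite subgroup of $MW(X)$. Translations fix the form $dx/y\wedge d\tau$, so $Y$, $R$ and $M$ are defined as in Section \ref{sec: background}. The surface $Y$ is elliptic with generic fiber $E/G$, and its zero section is the image of $s$. The inclusion $M\subset\bigoplus_pR_p^\vee$ gives homomorphisms
$$c_p:M/R\longrightarrow R_p^\vee/R_p=\tfrac1{d_p}\Z/\Z .$$

\begin{prop}\label{prop: M}
{\rm i)} $M$ is a primitive sublattice of $W_Y$, and $M^{\rt}=R$.

{\rm ii)} $M/R\simeq G$, and every $c_p$ is surjective.
\end{prop}

\begin{proof}
i) If translation by $t\neq0$ fixed a point of $s$, this point would lie on both $s$ and $t$, contradicting (E2). So the image of $s$ avoids the singular points of $X/G$. The exceptional curves are therefore fiber components which miss the zero section, that is, they are part of a basis of $W_Y^{\rt}$. It follows that $M\subset W_Y$ and $M\cap W_Y^{\rt}=R$. Primitivity holds by definition.

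ii) Let $X^\circ\subset X$ be the set where $G$ acts freely. Then $Y^\circ=X^\circ/G$ is the complement of the exceptional curves in $Y$. So $\Pic(Y^\circ)=NS(Y)/R$, and its torsion subgroup is $M/R$. On the other hand, a line bundle on $Y^\circ$ is a $G$-linearized line bundle on $X^\circ$. Since $X\setminus X^\circ$ is finite, $\Pic(X^\circ)=\Pic(X)$ has no torsion and the regular functions on $X^\circ$ are constant. Hence the torsion line bundles on $Y^\circ$ are the linearizations of the trivial bundle, and
$$M/R=\Hom(G,\C^*)\simeq G.$$

Let $x\in X$ be a point over $p$ and $H$ its stabilizer. Suppose that a character $\chi$ satisfies $c_p(\chi)=0$. Then its line bundle has an extension to $Y$ of degree zero on each curve over $p$. Because $p$ is a rational singularity, this extension is trivial in a neighborhood of these curves, by the exponential sequence. A trivializing section is a nowhere zero holomorphic function $f$ on a punctured neighborhood of $x$, with $f\circ h=\chi(h)f$ for $h\in H$. By Hartogs' theorem $f$ and $1/f$ extend over $x$, and evaluating at $x$ gives $\chi|_H=1$. Thus the kernel of $c_p$ has index at least $|H|=d_p$.
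\end{proof}

To show that $M$ depends only on $G$ we use an elementary independence property of the second Bernoulli polynomial. Statements of this kind are classical (cf.\ \cite{KL}).

\begin{lemma}\label{lemma: independence}
Let $G$ be a finite abelian group, and let $\mathcal{C}$ be a set of representatives, up to sign, of the nonzero homomorphisms $G\ra\R/\Z$. The functions $b\circ c$, $c\in\mathcal{C}$, are linearly independent over $\R$.
\end{lemma}

\begin{proof}
Suppose that $\sum a_c\,b\circ c=0$. As $b(0)=0$, we may add a term with $c=0$ so that $\sum a_c=0$. Put $f(t)=\sum a_c\cos(2\pi c(t))$. The Fourier series
$$b(x)=\frac16-\frac1{\pi^2}\sum_{k\geq1}\frac{\cos(2\pi kx)}{k^2}$$
turns the relation into $f(t)=-\sum_{k\geq2}f(kt)/k^2$ for all $t\in G$. Since $\sum_{k\geq2}k^{-2}<1$, taking $t$ with $|f(t)|$ maximal shows that $f=0$. By the independence of characters, all the $a_c$ vanish.
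\end{proof}

\begin{prop}\label{prop: unique}
Up to isometry, $M$ depends only on the abstract group $G$.
\end{prop}

\begin{proof}
Fix any isomorphism $M/R\simeq G$. By Proposition \ref{prop: M} ii), $c_p$ becomes an element of order $d_p$ of $\Hom(G,\R/\Z)$. For $c\in\mathcal{C}$, let $n_c$ be the number of points $p$ with $c_p=\pm c$. These numbers determine $M$. Indeed, $M$ is the preimage in $\bigoplus_pA_{d_p-1}^\vee$ of the subgroup $\{(c_p(t))_p:t\in G\}$ of the discriminant group, and changing the sign of one $c_p$ amounts to applying $-1$ to one summand.

By Proposition \ref{prop: M} i) and Lemma \ref{lemma: deformation}, there is an elliptic K3 surface $Z$ with $W_Z\simeq M$. It has $W_Z^{\rt}\simeq R$, and $MW(Z)\simeq M/R$ by (E1). So (E3) gives
\begin{equation}\label{eq: height}
\sum_{c\in\mathcal{C}}n_c\ord(c)\,b(c(t))=
\begin{cases}4&\text{if }t\neq0,\\ 0&\text{if }t=0.\end{cases}
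\end{equation}
This linear system in the $n_c$ involves only $G$, and by Lemma \ref{lemma: independence} it has at most one solution.
\end{proof}

From now on we write $M_G$ for this lattice. By Proposition \ref{prop: M},
\begin{equation}\label{eq: glue}
M_G/M_G^{\rt}\simeq G.
\end{equation}

\section{The N\'eron--Severi groups of the surface and of its quotient}\label{sec: main}

In \cite{G} the fibrations with torsion $G$ are parametrized by an irreducible variety, and the generic fibration is the one given by a very general point. The Picard number can only increase under specialization, so this fibration has the least Picard number among all those with torsion $G$. We need only the following local consequence, which makes no reference to a parametrization.

\begin{defi}\label{defi: generic}
An elliptic K3 surface $X$ with $\tors MW(X)=G$ is {\bf generic} if every sufficiently small deformation $Z$ of the elliptic surface $X$ with $\tors MW(Z)\simeq G$ satisfies $\rho(Z)\geq\rho(X)$.
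\end{defi}

\begin{theorem}\label{thm: main}
Let $X$ be an elliptic K3 surface with $\tors MW(X)=G$, and let $Y$ be the minimal resolution of $X/G$, with the induced fibration.
\begin{itemize}
\item[i)] $MW(Y)$ contains a subgroup isomorphic to $G$, and $U\oplus M_G$ is primitively embedded in both $NS(X)$ and $NS(Y)$.
\item[ii)] If $X$ is generic, then $NS(X)\simeq NS(Y)\simeq U\oplus M_G$.
\item[iii)] If $X$ is generic, then $MW(X)\simeq MW(Y)\simeq G$, and the two fibrations have the same number of singular fibers of each Kodaira type.
\end{itemize}
\end{theorem}

\begin{proof}
i) Proposition \ref{prop: dual} gives a subgroup $G'\simeq G$ of $MW(Y)$. The minimal resolution of $Y/G'$ is an elliptic K3 surface with the same generic fiber as $X$, so it is $X$. Applying Propositions \ref{prop: M} and \ref{prop: unique} to $(X,G)$ and to $(Y,G')$, we obtain primitive embeddings
\begin{equation}\label{eq: embeddings}
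M_G\hookrightarrow W_Y,\qquad M_G\hookrightarrow W_X.
\end{equation}

ii) By Lemma \ref{lemma: deformation}, $X$ has arbitrarily small deformations $Z$ with $W_Z\simeq M_G$. They have $MW(Z)\simeq G$, by (E1) and \eqref{eq: glue}. Since $X$ is generic, \eqref{eq: rho} gives
$$\rho(Y)=\rho(X)\leq\rho(Z)=2+\rk M_G.$$
So the primitive embeddings \eqref{eq: embeddings} have finite index, and hence are isomorphisms.

iii) We have just shown that $W_X\simeq W_Y\simeq M_G$, so both Mordell--Weil groups are isomorphic to $G$. Moreover the reducible fibers of $X$ and of $Y$ give the same collection of root lattices, all of type $A$.

The isogeny makes the local monodromies of the two fibrations conjugate over $\Q$. So the additive fibers, which are those with non-unipotent monodromy, lie over the same points. On either surface, the map from the Mordell--Weil group to the component group of such a fiber is injective by (E2) and surjective by Proposition \ref{prop: M} ii). The fiber is therefore the one among $II$, $III$, $IV$ which has $|G|$ components, and the additive fibers of $X$ and $Y$ agree. The root lattices now show that the numbers of fibers $I_d$ agree for $d\geq2$. The numbers of fibers $I_1$ agree because both surfaces have Euler number $24$.
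\end{proof}

\begin{rem}
The proof shows that $X$ is generic exactly when $\rho(X)=2+\rk M_G$, that this is the least possible Picard number, and that every elliptic K3 surface with torsion $G$ is a limit of generic ones. The hypothesis in ii) cannot be omitted: for $G=\Z/2\Z$ and $\rho(X)=11$ the two N\'eron--Severi groups are not isometric, see \cite{G26}.
\end{rem}

\begin{rem}
We never had to solve the system \eqref{eq: height}, but doing so recovers the explicit lattices. For $G=\Z/4\Z$, let $n_4$ and $n_2$ be the unknowns attached to the homomorphisms of order $4$ and $2$. The equations are $\frac34n_4+\frac12n_2=4$ and $n_4=4$, so $R=A_3^{\oplus4}\oplus A_1^{\oplus2}$. For $G=\Z/\ell\Z$ with $\ell$ an odd prime, the solution is $n_c=48/(\ell^2-1)$ for all $c$. In particular $M_{\Z/5\Z}$ is obtained from $A_4^{\oplus4}$ by adding the class $\frac15(1,1,2,2)$ of the discriminant group. Up to signs, this is the class taken from \cite{Nik} in the proof of \cite[Proposition 5.1]{G}.
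\end{rem}

\end{document}
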